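\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\wk}{\Rightarrow}
\newcommand{\inert}{\rightsquigarrow}
\newcommand{\ex}{\vartriangleright}
\newcommand{\rb}{=^{\vartriangle}_{b}}
\newcommand{\ent}{\vdash}
\newcommand{\eqx}{\asymp_X}
\newcommand{\step}{\mathrm{step}}
\newcommand{\exit}{\mathrm{exit}}
\newcommand{\rep}[1]{\langle #1\rangle}

\begin{document}

\title{A Simple Completeness Proof for\\ Divergence Preserving Branching Congruence of Finite-State Behaviours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

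\begin{abstract}
Liu and Yu gave an equational inference system for finite-state expressions which is sound and complete for divergence-preserving branching congruence. We give a simpler proof of their theorem, for the same system and for all expressions, open and unguarded ones included. Each expression is assigned a canonical sum which depends only on its congruence class. This assignment provably commutes with sum, prefix and the $\tau$-loop. Once the other unguarded recursions have been removed, a structural induction equates every expression with its canonical sum. Expressions need not be translated into equation systems, and no uniqueness theorem for such systems is used.
\end{abstract}

\section{Introduction}

Bisimulation equivalences compare processes through their transitions, and a complete axiomatisation reduces this comparison to a few algebraic laws. For finite-state behaviours the first such results are Milner's, on strong bisimilarity \cite{Mil84} and observational congruence \cite{Mil89}. Van Glabbeek \cite{vG93} treated the branching congruence of \cite{GW96}, and Lohrey, D'Argenio and Hermanns \cite{LDH05} treated divergence-sensitive variants of observational congruence.

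Van Glabbeek asked in \cite{vG93} for an axiomatisation of the divergence-preserving version of branching congruence. Liu and Yu \cite{LY21} found one in 2021, and theirs is the only completeness proof for it that we know of. They first reduce every unguarded recursion to a $\tau$-loop. They then translate expressions into standard equation systems, study the bottom variables and the quotient of such a system, pass to a further system with $\tau$-prefixed right-hand sides, and apply Milner's theorem that guarded systems have unique solutions. This equates bisimilar expressions under a $\tau$-prefix, and one more induction deals with the root condition.

In this paper the first step is shortened and the remaining steps are replaced. We choose an expression $\rep{C}$ for each bisimilarity class $C$, and let the \emph{canonical sum} $N(P)$ of $P$ have a summand $a.\rep{C}$ for each $a$-transition from $P$ into $C$. Congruent expressions have the same canonical sum by definition, so it is enough to derive $P=N(P)$. A local argument shows that $N$ commutes with sum, prefix and the $\tau$-loop. Guarded recursion then needs no further analysis: since $\mu X.E$ and its unfolding have the same canonical sum, this sum is a fixed point, and the fixed point rule for one variable applies.

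Several ingredients come from earlier work. Solving the equations of a bisimulation quotient is the idea of Grabmayer and Fokkink \cite{GF20} and of Liu and Yu \cite{LY20}; see also the canonical representatives in \cite{vG20}. The reduction to loops and guarded recursions follows \cite{LDH05,LY21}, and the derived laws used for it are from \cite{LY21}. Our final induction is a syntactic form of the familiar fact that homomorphisms of iterative algebras preserve solutions \cite{Nel83,AMV06}. The contribution here is to arrange the proof around such a homomorphism, which makes the theory of standard equation systems unnecessary. No result of \cite{LY21} is assumed. Beyond routine facts about substitution, we rely only on the general properties of bisimilarity stated in Theorem~\ref{basic}.

Section II fixes the semantics. Section III recalls the axioms and proves them sound. Section IV removes unguarded recursions other than loops. Section V introduces canonical sums, Section VI proves completeness, and Section VII concludes.

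\section{Expressions and Their Semantics}

Fix disjoint infinite sets $\V$ of variables and $\A$ of visible actions, and let $\A_\tau=\A\cup\{\tau\}$, where $\tau$ is the silent action. Expressions are generated by
\[E::=\nil\mid X\mid a.E\mid E+E\mid\mu X.E\]
with $X\in\V$ and $a\in\A_\tau$. We take expressions up to renaming of bound variables, as axiom R0 below permits, and write $\equiv$ for identity. A \emph{substitution} $\sigma$ maps variables to expressions and changes only finitely many of them; $E\sigma$ is the result of applying it without capture. The \emph{unfolding} of $\mu X.E$ is $E\{\mu X.E/X\}$. A variable is \emph{guarded} in $E$ if each of its free occurrences lies below a visible prefix, and \emph{unguarded} in $E$ otherwise.

\begin{definition}
Transitions $E\ar{\alpha}E'$, with $\alpha\in\A_\tau\cup\V$, form the least relation such that
\begin{enumerate}
\item $a.E\ar{a}E$ and $X\ar{X}\nil$;
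\item $E+F$ has every transition of $E$ and of $F$;
\item $\mu X.E$ has every transition of its unfolding.
\end{enumerate}
We write $E\ex X$ for $E\ar{X}\nil$, and $\wk$ for $(\ar{\tau})^*$. Moreover $E\ar{(\alpha)}E'$ means that $E\ar{\alpha}E'$, or that $\alpha=\tau$ and $E\equiv E'$.
\end{definition}

In \cite{LY21} the relation $\ex$ has its own clauses in each definition. Reading it as a transition into $\nil$ merges those clauses with the ones for visible actions and does not alter the equivalences.

\begin{lemma}\label{trans}
\mbox{}
\begin{enumerate}
\item The transitions of $H\sigma$ are $H\sigma\ar{a}H'\sigma$ for $H\ar{a}H'$ with $a\in\A_\tau$, and those of $X\sigma$ for $H\ex X$.
\item The transitions of $\mu X.E$ are $\mu X.E\ar{\alpha}E'\{\mu X.E/X\}$ for $E\ar{\alpha}E'$ with $\alpha\neq X$.
\item $X$ is unguarded in $E$ iff $E\wk\,\ex X$.
\item Only finitely many transitions are reachable from $E$.
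\end{enumerate}
\end{lemma}
\begin{pf}
Items 1) and 2) are standard inductions on derivations; see \cite[Lemma 4]{vG93} and \cite[Lemma 6]{LDH05}. They show that, for $\sigma=\{\mu Y.G/Y\}$, each transition of an expression $G'\sigma$ is the $\sigma$-image of a transition of $G'$ or of $G$. With this for the case $E\equiv\mu Y.G$, items 3) and 4) follow by induction on $E$.
\end{pf}

\begin{definition}
A symmetric relation $R$ is a \emph{divergence-preserving branching bisimulation} if $P\,R\,Q$ implies:
\begin{itemize}
\item[(T)] if $P\ar{\alpha}P'$, then $Q\wk Q_0\ar{(\alpha)}Q'$ for some $Q_0,Q'$ with $P\,R\,Q_0$ and $P'\,R\,Q'$;
\item[(D)] each infinite $\tau$-run from $P$ has a state $P'$ such that $Q\ar{\tau}\wk Q'$ and $P'\,R\,Q'$ for some $Q'$.
\end{itemize}
The union of all such relations is written $\approx$.

Say that $P$ and $Q$ \emph{match in} a relation $S$ if for each $P\ar{\alpha}P'$ there is $Q\ar{\alpha}Q'$ with $P'\,S\,Q'$, and for each $Q\ar{\alpha}Q'$ there is $P\ar{\alpha}P'$ with $P'\,S\,Q'$. \emph{Divergence-preserving branching congruence} $P\rb Q$ holds if $P$ and $Q$ match in $\approx$.
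\end{definition}

The following facts hold in every labelled transition system. They are due to van Glabbeek, Luttik and Tr\v{c}ka \cite{GLT09}; for the present form of (D) see also \cite{LYZ17}.

\begin{theorem}\label{basic}
\mbox{}
\begin{enumerate}
\item $\approx$ is an equivalence and satisfies (T) and (D).
\item If $P\wk P'\wk P''$ and $P\approx P''$, then $P\approx P'$.
\item If $P\approx Q$, then for each infinite $\tau$-run from $P$ there is an infinite $\tau$-run from $Q$, every state of which is equivalent to some state of the former run.
\end{enumerate}
\end{theorem}

A $\tau$-transition between equivalent expressions is \emph{inert}, and $\inert$ denotes a sequence of zero or more inert transitions. By 2), a $\tau$-path with equivalent ends, in particular a $\tau$-cycle, consists of inert transitions.

The next theorem is due to van Glabbeek, Luttik and Spaninks \cite{GLS20}. As they define the relation on open expressions differently, we include a direct proof. No novelty is claimed for it; to our recollection Jansen and Liu have also given a simplified proof.

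\begin{theorem}\label{cong}
$\rb$ is a congruence contained in $\approx$.
\end{theorem}
\begin{pf}
The union of $\rb$ and $\approx$ satisfies (T) and (D). This gives the inclusion, and hence compatibility with prefix. Compatibility with sum is immediate.

For recursion let $E\rb F$, $\sigma=\{\mu X.E/X\}$, $\rho=\{\mu X.F/X\}$ and $S=\{(G\sigma,H\rho)\mid G\approx H\}$. By Lemma~\ref{trans}, $\mu X.E$ and $\mu X.F$ match in $S$. So it suffices to check (T) and (D) for $S\cup S^{-1}$, and by symmetry only at a pair $(G\sigma,H\rho)$ with $G\approx H$. The transitions of $G\sigma$ are of two kinds.

(i) $G\sigma\ar{\alpha}G'\sigma$, where $G\ar{\alpha}G'$ and $\alpha\ne X$. Apply $\rho$ to the answer of $H$.

(ii) $G\sigma\ar{\alpha}E'\sigma$, where $G\ex X$, $E\ar{\alpha}E'$ and $\alpha\neq X$. Then $H\wk H_0\ex X$ with $G\approx H_0$, and $F\ar{\alpha}F'$ with $E'\approx F'$. Answer by $H\rho\wk H_0\rho\ar{\alpha}F'\rho$.

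This proves (T). If an infinite $\tau$-run from $G\sigma$ is the image of a run from $G$, apply $\rho$ to the answer given by (D) for $G\approx H$. Otherwise it starts with finitely many steps of kind (i) followed by one of kind (ii). Answer these in turn as above. The last answer contains a $\tau$-transition, as (D) requires.
\end{pf}

One proof technique will serve for all the laws of recursion. It combines features of two techniques of \cite{LY21}, progressing bisimulation and bisimulation up to $\approx$.

\begin{lemma}\label{upto}
Let $R$ be symmetric and let $T$ be the composition ${\approx}R{\approx}$. Suppose that whenever $P\,R\,Q$ and $P\ar{\alpha}P'$ there is a path $Q\inert\ar{\alpha}\inert Q'$, with $P'\,R\,Q'$ if $\alpha=\tau$ and $P'\,T\,Q'$ otherwise. Then $R\subseteq{\approx}$.
\end{lemma}
\begin{pf}
We check (T) and (D) for the symmetric relation $T\supseteq R$. Let $E\approx P\,R\,Q\approx F$.

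If $E\ar{\alpha}E'$, then $P\wk P_0\ar{(\alpha)}P'$ with $E\approx P_0$ and $E'\approx P'$. The hypothesis lets $Q$ follow this path, staying in $R$ until $P_0$ is reached. Hence $Q\wk Q_0\ar{(\alpha)}Q'$ with $P_0\,T\,Q_0$ and $P'\,T\,Q'$. Repeated use of (T) for $\approx$ gives $F\wk F_0\ar{(\alpha)}F'$ with $Q_0\approx F_0$ and $Q'\approx F'$. So $E\,T\,F_0$ and $E'\,T\,F'$.

Given an infinite $\tau$-run from $E$, take a run $P_0P_1\ldots$ from $P$ as in Theorem~\ref{basic}(3). The hypothesis yields $Q_0\equiv Q,Q_1,\ldots$ with $P_i\,R\,Q_i$ and $Q_i\inert\ar{\tau}\inert Q_{i+1}$. Every state on the resulting infinite run is equivalent to some $Q_i$. By (D) we get $F\ar{\tau}\wk F'$ with $Q_i\approx F'$ for some $i$. Thus a state of the run from $E$ is $T$-related to $F'$.
\end{pf}

\section{The Axioms and Their Soundness}

The inference system of \cite{LY21} consists of equational logic, with replacement of equals in all contexts, and the following laws. The variables $X$ and $Y$ are distinct.
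\begin{itemize}
\item[S1] $E+F=F+E$
\item[S2] $E+(F+G)=(E+F)+G$
\item[S3] $E+E=E$
\item[S4] $E+\nil=E$
\item[B] $a.(\tau.(E+F)+F)=a.(E+F)$
\item[R0] $\mu X.E=\mu Y.E\{Y/X\}$, if $Y$ is not free in $\mu X.E$
\item[R1] $\mu X.E=E\{\mu X.E/X\}$
\item[R2] from $F=E\{F/X\}$ infer $F=\mu X.E$,\\ if $X$ is guarded in $E$
\item[R3] $\mu X.(X+E)=\mu X.E$
\item[R4] $\mu X.(\tau.(\tau.E+F)+G)=\mu X.(\tau.(E+F)+G)$,\\ if $X$ is unguarded in $E$
\item[R5] $\mu X.(\tau.\mu Y.(\tau.Y+E)+F)=\mu X.(\tau.\mu Y.E+F)$,\\ if $X$ is unguarded in $E$
\item[R6] $\mu X.\tau.E=\tau.\mu X.E\{\tau.X/X\}$
\item[R7] $\mu X.(\tau.X+\mu Y.(\tau.Y{+}E))=\mu X.\mu Y.(\tau.Y{+}E)$
\item[R8] $\mu X.\mu Y.(\tau.(X{+}E){+}F)=\mu X.\mu Y.(\tau.(Y{+}E){+}F)$
\end{itemize}
Derivability is written $\ent E=F$. We use S1--S4 silently, and write $\sum$ for finite sums, the empty sum being $\nil$.

\begin{theorem}\label{sound}
If $\ent E=F$ then $E\rb F$.
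\end{theorem}
\begin{pf}
Equational logic is sound by Theorem~\ref{cong}. In S1--S4, R0 and R1 both sides have the same transitions.

\emph{B.} Let $P\equiv\tau.(E+F)+F$ and $Q\equiv E+F$. Then $P\ar{\tau}Q$, and every other transition of $P$ is one of $Q$. So the identity together with $(P,Q)$ and $(Q,P)$ satisfies (T). It satisfies (D) since every infinite $\tau$-run from $P$ or $Q$ meets a $\tau$-successor of $Q$. Hence $P\approx Q$ and $a.P\rb a.Q$.

\emph{R2.} We argue as in \cite{LY21}. Let $\sigma=\{F/X\}$ and $\rho=\{\mu X.E/X\}$, assume $F\rb E\sigma$, and put
\[S=\{(H\sigma,H\rho)\mid X\text{ is guarded in }H\}.\]
For an arbitrary $H$, Theorem~\ref{cong} gives
\[H\sigma\approx H\{E/X\}\sigma\ \,S\ \,H\{E/X\}\rho\approx H\rho.\]
If $X$ is guarded in $H$, then the transitions of $H\sigma$ and $H\rho$ are the images of those of $H$, and $X$ is guarded in every $\tau$-successor of $H$. So Lemma~\ref{upto} applies to $S\cup S^{-1}$, and $H\sigma\approx H\rho$ for all $H$. Therefore $E\sigma$ and $E\rho$ match in $\approx$, which gives $F\rb\mu X.E$.

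\emph{R3--R8.} Call the left and right sides $L$ and $M$. Let $\sigma$ and $\rho$ send $X$ to $L$ and $M$ respectively, and fix the other variables unless stated otherwise. Put
\[S=\{(H\sigma,K)\mid K\text{ has the same transitions as }H\rho\}.\]
By Lemma~\ref{trans}(1), if $Z\sigma$ and $Z\rho$ match in some $S'\supseteq S$ for each variable $Z$ that is changed, then all pairs of $S$ match in $S'$. In each case below $L$ and $M$ match in a relation $S'$ whose symmetric closure satisfies the hypothesis of Lemma~\ref{upto}, so that $L\rb M$. Except for R4 we take $S'=S$. Transitions are read off from Lemma~\ref{trans}.

\emph{R3.} The transitions of $L$ and $M$ lead to $E'\sigma$ and $E'\rho$ respectively, for $E\ar{\alpha}E'$ with $\alpha\neq X$.

\emph{R6.} Here $M\equiv\tau.K$, where the unfolding of $K$ is $E\rho$. The only transitions are $L\ar{\tau}E\sigma$ and $M\ar{\tau}K$, and $E\sigma\,S\,K$.

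\emph{R7.} Both sides inherit the transitions of $K\equiv\mu Y.(\tau.Y+E)$ as in R3. The additional transition $L\ar{\tau}L$ is matched by $M\ar{\tau}K\rho$, because $K\rho$ is the unfolding of $M$.

\emph{R8.} Let $\sigma$ and $\rho$ send $Y$ to the unfoldings of $L$ and $M$. Besides corresponding transitions inherited from $F$, both $L$ and $Y\sigma$ have just a $\tau$-transition to $(X+E)\sigma$, and both $M$ and $Y\rho$ have just one to $(Y+E)\rho$. The latter expression has the same transitions as $(X+E)\rho$.

\emph{R4.} Let $P\equiv(\tau.E+F)\sigma$, $Q\equiv(E+F)\rho$ and $S'=S\cup\{(P,Q),(E\sigma,Q)\}$. We have $L\ar{\tau}P$ and $M\ar{\tau}Q$, and the other transitions of $L$ and $M$ come from $G$. So all pairs of $S$ match in $S'$, and only the two new pairs remain. From $E\wk\,\ex X$ we obtain the $\tau$-cycles
\[P\ar{\tau}E\sigma\wk P\qquad\text{and}\qquad Q\wk\ar{\tau}Q.\]
Thus $P\inert E\sigma\inert P$, and both $P$ and $E\sigma$ can answer every transition of $Q\equiv E\rho+F\rho$. Conversely, $Q$ answers the transitions of $E\sigma$ and $F\sigma$ directly, and it answers $P\ar{\tau}E\sigma$ by going once round its cycle.

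\emph{R5.} Rename $Y$ so that it is not free in $F$, and let $\sigma$ and $\rho$ send $Y$ to
\[P\equiv(\mu Y.(\tau.Y{+}E))\{L/X\},\quad Q\equiv(\mu Y.E)\{M/X\}.\]
Then $L\ar{\tau}P$ and $M\ar{\tau}Q$, and the other transitions come from $F$, so $L$ and $M$ match in $S$. Also $P$ and $Q$ inherit corresponding transitions from $E$, and from $L$ and $M$ if $E\ex X$. This leaves only $P\ar{\tau}P$. Since $X$ is unguarded in $\mu Y.E$, there is a $\tau$-cycle through $Q$. Hence $K\ar{\tau}\inert Q$ for every $K$ which has all the transitions of $Q$. This answers the left-over transition in every pair of $S$ where it occurs.
\end{pf}

\section{Loop Operator and Guarded Expressions}

\begin{definition}
The \emph{loop} $\tau^*E$ is $\mu Y.(\tau.Y+E)$, where $Y$ is not free in $E$. The \emph{guarded expressions} are built from $\nil$ and variables by prefix, sum, loop, and \emph{guarded recursion}, that is, forming $\mu X.G$ when $X$ is guarded in $G$.
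\end{definition}

The transitions of $\tau^*E$ are $\tau^*E\ar{\tau}\tau^*E$ and those of $E$. Also $(\tau^*E)\sigma\equiv\tau^*(E\sigma)$, and substituting guarded expressions into a guarded expression gives a guarded expression.

We use two abbreviations. First, $F\le E$ stands for $\ent E=E+F$. Second, $E\eqx F$ stands for
\[\ent\mu X.(E+K)=\mu X.(F+K)\quad\text{for all }K.\]
The relation $\eqx$ is an equivalence, contains provable equality, and is preserved by adding a summand to both sides.

Laws L1, L3, L4 and L5 below are D1, D3, D4 and D5 of \cite{LY21}, and the derivations are condensed versions of the ones given there.

\begin{lemma}\label{laws}
\mbox{}
\begin{itemize}
\item[L1] $\ent\tau^*E=\tau.\tau^*E+E$; so $F\le E$ implies $F\le\tau^*E$.
\item[L2] If $F\le E$ then $\ent a.(\tau.E+F)=a.E$.
\item[L3] $\ent\mu X.(\tau.(X{+}E)+F)=\mu X.(\tau.\tau^*(E{+}F)+F)$.
\item[L4] $\tau.(X+E)+\tau.(X+F)\eqx\tau.(X+E+F)$.
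\item[L5] If $F\le E$ then $\ent\tau^*(\tau.\tau^*E+F)=\tau.\tau^*E+F$.
\end{itemize}
\end{lemma}
\begin{pf}
L1 is an instance of R1, and L2 restates B.

For L3 let $Y$ be fresh and $M\equiv\mu Y.(\tau.(\tau.Y+E)+F)$. Then
\begin{align*}
\ent\tau.M&=\mu Y.\tau.(\tau.(Y+E)+F)&&\text{R6}\\
&=\mu Y.\tau.(Y+E+F)&&\text{R4}\\
&=\tau.\tau^*(E+F),&&\text{R6}
\end{align*}
and therefore
\begin{align*}
\ent{}&\mu X.(\tau.(X+E)+F)\\
={}&\mu X.\mu Y.(\tau.(Y+E)+F)&&\text{R1, R8}\\
={}&\mu X.(\tau.(\tau.M+E)+F)&&\text{R4, R1}\\
={}&\mu X.(\tau.(\tau.\tau^*(E+F)+E)+F)&&\text{above}\\
={}&\mu X.(\tau.\tau^*(E+F)+F).&&\text{L1, L2}
\end{align*}

For L4, observe that L3 turns both $\mu X.(\tau.(X+E)+H+K)$ and $\mu X.(\tau.(X+E+H)+H+K)$ into $\mu X.(\tau.\tau^*(E+H+K)+H+K)$. Take $H\equiv\tau.(X+F)$, and remove the $\tau$ of its inner copy by R4. This gives
\[\tau.(X{+}E)+\tau.(X{+}F)\eqx\tau.(X{+}E{+}F)+\tau.(X{+}F).\]
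The same law, with $F$ and $E+F$ in place of $E$ and $F$, turns the last summand into $\tau.(X+E+F)$ as well.

For L5 let $P\equiv\tau.\tau^*E+F$, and let $X,Y$ be fresh. Then
\begin{align*}
\ent P&=\mu Y.(\tau.\tau^*(E+F)+F)&&\text{R1, }F\le E\\
&=\mu Y.(\tau.(Y+E)+F)&&\text{L3}\\
&=\mu Y.(\tau.Y+\tau.(Y+E)+F).&&\text{L4}
\end{align*}
So R7 and R1 give $\ent\mu X.(\tau.X+P)=\mu X.P=P$.
\end{pf}

Call a guarded expression \emph{$X$-safe} if $X$ is guarded in it. The \emph{weight} of an expression is the number of nodes of its syntax tree which do not lie below a visible prefix. Unfolding a guarded recursion lowers its weight by one, since all substitution takes place below visible prefixes.

\begin{lemma}\label{flatten}
Let $E$ be a guarded expression in which $X$ is unguarded. There is an $X$-safe $G$ such that, for all $H$,
\[\tau.(E+H)\eqx\tau.(X+G+H).\]
\end{lemma}
\begin{pf}
By induction on the weight of $E$. If $E\equiv X$, take $G\equiv\nil$. If $E$ is a prefix expression, then $E\equiv\tau.E_1$; use R4 and the hypothesis for $E_1$. If $E$ is a guarded recursion, use R1 and the hypothesis for its unfolding. If $E\equiv E_1+E_2$, apply the hypothesis in turn to each $E_i$ in which $X$ is unguarded, counting the other summands as part of $H$. An $E_i$ in which $X$ is guarded is $X$-safe and goes into $G$ unchanged.

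Finally let $E\equiv\tau^*E_1$, and take $G$ from the hypothesis for $E_1$. As $E_1\le E$, we have $\tau.(E+H)\eqx\tau.(X+G+E+H)$ for all $H$. The right side is unaffected when $H$ is replaced by $X+H$, so
\begin{equation}\label{addX}
\tau.(E+H)\eqx\tau.(X+E+H)\quad\text{for all }H.
\end{equation}
Consequently
\begin{align*}
\tau.(E+H)&\eqx\tau.(X+E)+\tau.(X+H)&&\text{(\ref{addX}), L4}\\
&\eqx\tau.E+\tau.(X+H)&&\text{(\ref{addX})}\\
&\eqx\tau.E_1+\tau.(X+H)&&\text{R5, R1}\\
&\eqx\tau.(X+G)+\tau.(X+H)&&\text{ind.\ hyp.}
\end{align*}
and L4 finishes the proof.
\end{pf}

\begin{theorem}\label{guard}
Every expression is provably equal to a guarded expression.
\end{theorem}
\begin{pf}
By structural induction it suffices to treat $\mu X.E$ where $E$ is a guarded expression. Such an $E$ is provably a sum of variables and of expressions $a.E'$ with $E'$ a guarded expression. This follows by induction on weight, using L1 for loops and R1 for guarded recursions.

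Each of these summands is $X$, or is $X$-safe, or is $\tau.E'$ with $X$ unguarded in $E'$. Under $\mu X$, delete those of the first kind by R3, and let $F$ be the sum of those of the second kind. If there are no others, $\mu X.F$ is the required expression. Otherwise apply Lemma~\ref{flatten} with $H\equiv\nil$ to each of the others, and merge the results by L4. For some $X$-safe $G$ we obtain
\begin{align*}
\ent\mu X.E&=\mu X.(\tau.(X+G)+F)\\
&=\mu X.(\tau.\tau^*(G+F)+F).&&\text{L3}
\end{align*}
The last expression is guarded, because its body is $X$-safe.
\end{pf}

\section{Canonical Sum of an Expression}

From now on $C$ and $D$ range over $\approx$-classes, and $[P]$ is the class of $P$.

\begin{definition}
For an expression $P$ and a class $C$ let
\begin{align*}
\step(P)&=\{(\alpha,[P'])\mid P\ar{\alpha}P'\},\\
\exit(C)&=\Bigl(\,\bigcup\nolimits_{Q\in C}\step(Q)\Bigr)\setminus\{(\tau,C)\}.
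\end{align*}
The class $C$ is \emph{divergent} if each of its members has an inert transition.
\end{definition}

By definition, $P\rb Q$ holds iff $\step(P)=\step(Q)$.

\begin{lemma}\label{exits}
Let $P\in C$.
\begin{enumerate}
\item Each element of $\exit(C)$ lies in $\step(P_0)$ for some $P_0$ with $P\inert P_0$.
\item If $P\ar{\tau}P$, then $C$ is divergent.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $Q\in C$. For 1), answer a non-inert transition $Q\ar{\alpha}Q'$ by $P\wk P_0\ar{(\alpha)}P'$ with $P_0\in C$ and $P'\approx Q'$. The last step cannot be empty, as $(\alpha,[Q'])\neq(\tau,C)$, and $P\inert P_0$ by Theorem~\ref{basic}(2). For 2), condition (D) applied to the constant run at $P$ gives $Q\ar{\tau}\wk Q'$ with $Q'\in C$. The first step of this path is inert, again by Theorem~\ref{basic}(2).
\end{pf}

By 1) and Lemma~\ref{trans}(4), $\exit(C)$ is finite. In the sums below, $\alpha.E$ is to be read as the variable $\alpha$ when $\alpha\in\V$.

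\begin{lemma}\label{reps}
There are expressions $\rep{C}$, one for each class $C$, such that with $S_C\equiv\sum_{(\alpha,D)\in\exit(C)}\alpha.\rep{D}$ we have
\[\ent\rep{C}=\begin{cases}\tau^*S_C&\text{if $C$ is divergent,}\\ S_C&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{pf}
Any finitely many equations $Z_i=G_i$ ($1\le i\le n$) in distinct variables have a solution, meaning a substitution $\theta$ for the $Z_i$ with $\ent Z_i\theta=G_i\theta$ for all $i$. This is the usual elimination argument \cite{Mil84}. Put $M\equiv\mu Z_n.G_n$, take by induction a solution $\theta'$ of $Z_i=G_i\{M/Z_n\}$ ($i<n$), and extend it by $Z_n\theta\equiv M\theta'$. Then $G_i\theta\equiv G_i\{M/Z_n\}\theta'$ for all $i$, so the first $n-1$ equations hold by the choice of $\theta'$, and the last by R1.

Draw an edge from $C$ to $D$ whenever $(\alpha,D)\in\exit(C)$ for some $\alpha$. If $P\in C$, then by Lemma~\ref{exits}(1) each class reachable from $C$ contains an expression reachable from $P$. So only finitely many classes are reachable from $C$. We can therefore define $\rep{C}$ for one strongly connected component at a time, by induction on the number of reachable classes. For each component, put fresh variables in place of its own $\rep{C}$ in the required equations, and solve these finitely many equations.
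\end{pf}

Fix such a family. We shall not need it to be unique, nor to know that $\rep{C}$ belongs to $C$.

\begin{definition}
The \emph{canonical sum} of $P$ is
\[N(P)\equiv\sum_{(\alpha,D)\in\step(P)}\alpha.\rep{D},\]
with the summands in an order that depends only on $\step(P)$.
\end{definition}

Thus $N(\nil)\equiv\nil$, $N(X)\equiv X$, and
\begin{equation}\label{inv}
P\rb Q\quad\text{implies}\quad N(P)\equiv N(Q).
\end{equation}
The next lemma takes the place of the quotienting theorem of \cite{LY21}.

\begin{lemma}\label{hom}
For all expressions $P,Q$ and all $a\in\A_\tau$:
\begin{enumerate}
\item $\ent N(P+Q)=N(P)+N(Q)$;
\item $\ent N(a.P)=a.N(P)$;
\item $\ent N(\tau^*P)=\tau^*N(P)$.
\end{enumerate}
\end{lemma}
\begin{pf}
1) holds as $\step(P+Q)=\step(P)\cup\step(Q)$.

For 2) let $C=[P]$, so that $N(a.P)\equiv a.\rep{C}$.
\begin{itemize}
\item If $(\tau,C)\in\step(P)$, then $\ent N(P)=\tau.\rep{C}+F$ with $F\le S_C$. By Lemma~\ref{reps} and L1 we have $F\le\rep{C}$, and L2 gives $\ent a.N(P)=a.\rep{C}$.
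\item Otherwise $P$ has no inert transition. So $C$ is not divergent, and $\step(P)=\exit(C)$ by Lemma~\ref{exits}(1). Hence $\ent N(P)=S_C=\rep{C}$.
\end{itemize}

For 3) let $C=[\tau^*P]$. Then $\step(\tau^*P)=\{(\tau,C)\}\cup\step(P)$, and $\ent\rep{C}=\tau^*S_C$ by Lemma~\ref{exits}(2).
\begin{itemize}
\item If $(\tau,C)\in\step(P)$, then for some $F\le S_C$
\[\ent N(P)=N(\tau^*P)=\tau.\tau^*S_C+F,\]
and L5 gives $\ent\tau^*N(P)=N(\tau^*P)$.
\item Otherwise the only inert transition of $\tau^*P$ leads to itself. So $\step(P)=\exit(C)$ by Lemma~\ref{exits}(1), and L1 gives
\[\ent N(\tau^*P)=\tau.\tau^*S_C+S_C=\tau^*S_C=\tau^*N(P).\]
\end{itemize}
This covers all cases.
\end{pf}

\section{The Completeness Proof}

For a substitution $\sigma$ define $\sigma^N$ by $X\sigma^N\equiv N(X\sigma)$. Since $N(X)\equiv X$, this substitution fixes every variable that $\sigma$ fixes.

\begin{lemma}\label{main}
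For every guarded expression $H$ and every substitution $\sigma$,
\[\ent N(H\sigma)=H\sigma^N.\]
\end{lemma}
\begin{pf}
By induction on the construction of $H$, for all $\sigma$ at once. For $\nil$ and for variables the two sides are identical. For a sum, a prefix or a loop, combine Lemma~\ref{hom} with the induction hypothesis.

Let $H\equiv\mu X.G$ with $X$ guarded in $G$. Rename $X$ so that $\sigma$ fixes it and it is not free in $Y\sigma$ or $Y\sigma^N$ for any variable $Y\neq X$. Put $P\equiv H\sigma$, and let $\rho$ send $X$ to $P$ and agree with $\sigma$ elsewhere. Then $G\rho$ is the unfolding of $P$, so it has the same transitions as $P$. Hence
\begin{align*}
\ent N(P)&\equiv N(G\rho)\\
&=G\rho^N&&\text{ind.\ hyp.}\\
&\equiv(G\sigma^N)\{N(P)/X\}.
\end{align*}
By the choice of $X$, it is still guarded in $G\sigma^N$. Rule R2 now gives $\ent N(P)=\mu X.(G\sigma^N)\equiv H\sigma^N$.
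\end{pf}

\begin{theorem}[Liu and Yu]
For all expressions $E$ and $F$, we have $E\rb F$ if and only if $\ent E=F$.
\end{theorem}
\begin{pf}
One direction is Theorem~\ref{sound}. For the other, let $E\rb F$. By Theorem~\ref{guard} there are guarded expressions $E',F'$ with $\ent E=E'$ and $\ent F=F'$. Soundness gives $E'\rb F'$, so $N(E')\equiv N(F')$ by (\ref{inv}). Lemma~\ref{main} with the identity substitution yields
\[\ent E=E'=N(E')\equiv N(F')=F'=F,\]
as required.
\end{pf}

\section{Conclusion}

We have reproved the theorem of Liu and Yu by showing that every expression is provably equal to its canonical sum. The construction of canonical sums needs only the existence of solutions, which comes from R1. Their compatibility with prefix and loop rests on L1, L2 and L5. Rule R2 is used in one place, in Lemma~\ref{main}, and for a single equation. The root condition needs no separate argument, because it is built into the definition of $N$.

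The proof of Lemma~\ref{main} does not mention bisimulation. It applies to any map $N$ which fixes $\nil$ and the variables, is invariant under unfolding, and satisfies Lemma~\ref{hom}. It would be interesting to find such maps for the divergence-preserving versions of weak, delay and $\eta$-congruence, whose axiomatisation was proposed as future work in \cite{LY21}.

\end{document}
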